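\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb, stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\HOP}{\mathrm{HOP}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\numberwithin{equation}{section}

\begin{document}

\title{Higher Arity Stability in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

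\begin{abstract}
The property $\NFOP_k$ is a $(k+1)$-ary form of stability. We prove, for every $k$, that a complete first order theory $T$ is $\NFOP_k$ if and only if its randomization $T^R$ is. This follows from an exact description of the $(k+1)$-ary patterns in $T^R$ as averages of patterns in $T$. The same method shows that composing with arbitrary $k$-ary functions turns relations of a stable theory into $\NFOP_k$ relations, and relations of a $d$-dependent theory into $dk$-dependent relations.
\end{abstract}

\maketitle

\section{Introduction}

To each complete first order theory $T$ one can attach a complete continuous theory $T^R$, whose models consist of random elements of a model of $T$ together with events ([Ke], [BK]). A basic problem about this construction is to decide which dividing lines it respects. It preserves stability [BK] and dependence [Be1], but not simplicity [Be2]. Chernikov and Towsner [CT1] proved that it also preserves $k$-dependence, the $(k+1)$-ary form of dependence.

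Stability has a $(k+1)$-ary form as well, namely the absence of the \emph{functional order property} $\FOP_k$. Terry and Wolf introduced $\FOP_2$ in their work on hypergraph and arithmetic regularity ([TW1], [TW2]), and Abd Aldaim, Conant, and Terry [ACT] developed the notion for all $k$. A theory without $\FOP_k$ is called $\NFOP_k$. Thus $\NFOP_1$ is stability, and $\NFOP_k$ implies $k$-dependence. In this paper we decide whether randomization preserves $\NFOP_k$. To our knowledge this was open for every $k\ge2$.

Our approach parallels the analysis of definable closure by Andrews, Goldbring, and Keisler [AGK]. They pass from $T^R$ to a first order condition at each point of the probability space, and they return by gluing random elements along events. We do the same with patterns. Call a matrix a \emph{shadow} of a formula $\varphi(x_1,\ldots,x_k,y)$ if its rows can be placed in any prescribed way on a $k$-dimensional grid of values of $x_1,\ldots,x_k$, with its columns indexed by values of $y$. The difficulty is that a pattern in $T^R$ only controls probabilities, so it need not be visible at any one point. Our solution loosely resembles an argument in [AGK], where two realizations of a type are mixed along independent events to prove that $\operatorname{acl}=\operatorname{dcl}$. We mix the rows of the matrix along a partition of the grid which is nearly independent of every relation in fewer than $k$ coordinates.

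In Theorem \ref{t-shadow}, we show that the shadows of the continuous formula $\mu\lb\varphi\rb$ in $T^R$ are exactly the convex combinations of the shadows of $\varphi$ in $T$.

In Theorem \ref{t-main}, we deduce that $T$ is $\NFOP_k$ if and only if $T^R$ is $\NFOP_k$. The equivalence holds formula by formula. Example \ref{e-hop} shows that this is false for the hyperplane order property, another ternary order property from [TW1].

In Section 5 we apply the mixing argument to relations obtained by substituting arbitrary $k$-ary functions into a formula. Chernikov and Hempel showed that these relations are $k$-dependent when $T$ is dependent ([CH1] for $k=2$, and [CH2] in general). In [ACT] they are shown to be $\NFOP_2$ when $T$ is stable and $k=2$. We prove that they are $dk$-dependent when $T$ is $d$-dependent, and $\NFOP_k$ when $T$ is stable, for all $d$ and $k$. We know of no earlier proof of the remaining cases. It follows that non-degenerate alternating $k$-linear spaces over a stable field are $\NFOP_k$.

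Averages of relations of smaller arity are studied from the viewpoint of higher arity stability in [CT2]. The preservation of $\mathrm{NSOP}_1$ was announced by Ben Yaacov, Chernikov, and Ramsey; see [Ho]. The use of a random pattern to test an average goes back to the mean width argument in [Be1].

\section{Preliminaries}

Background on continuous logic can be found in [BBHU]. Throughout, $T$ is a complete theory in a countable first order signature, and its models have more than one element. A single letter may denote a finite tuple of variables or elements.

\subsection{The theory $T^R$}

The theory $T^R$ has a sort $\BK$ of random elements and a sort $\BB$ of events. Its signature contains the Boolean operations on $\BB$, a predicate $\mu$ for probability, and an event-valued function symbol $\lb\varphi(\cdot)\rb$ for each first order formula $\varphi$. We will use the following facts.

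\begin{fact}\label{f-rep} ([AGK], Proposition 2.1.10)
For each model $\cu N$ of $T^R$ there are a model $\cu M$ of $T$ and an atomless probability space $(\Omega,\cu B,\mu)$ with the following properties. The events of $\cu N$ are the members of $\cu B$ modulo null sets. Each random element $\bo a$ is represented by a function $a\colon\Omega\to M$, and $\lb\varphi(\bo a)\rb$ is represented by the measurable set $\{\omega\colon\cu M\models\varphi(a(\omega))\}$.
\end{fact}

\begin{fact}\label{f-full} (Fullness; [BK], Proposition 2.7)
Let $\cu N\models T^R$. If $T\models(\exists x)\varphi(x)$, then $\mu\lb\varphi(\bo a)\rb=1$ for some tuple $\bo a$ in $\cu N$. Every event of $\cu N$ has the form $\lb\bo a=\bo b\rb$.
\end{fact}

\begin{fact}\label{f-glue} (Gluing; [AGK], Lemma 2.1.8)
Let $\bo a_1,\ldots,\bo a_h$ be random elements, and let the events $\mathsf E_1,\ldots,\mathsf E_h$ form a partition. Then some random element agrees with $\bo a_e$ on $\mathsf E_e$ for each $e\le h$.
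\end{fact}

\begin{fact}\label{f-qe} (Quantifier elimination; [BK], Theorem 2.9)
Modulo $T^R$, each formula whose free variables have sort $\BK$ is a uniform limit of formulas
$$u(\mu\lb\varphi_1\rb,\ldots,\mu\lb\varphi_r\rb),$$
where the $\varphi_l$ are first order and $u\colon[0,1]^r\to[0,1]$ is continuous.
\end{fact}

\subsection{Order and Independence in Higher Arity}

We write $[n]=\{1,\ldots,n\}$. A relation, or a first order formula in a model, is identified with its characteristic function, so that here $1$ stands for true.

\begin{df}\label{d-fop}
A function $H\colon X_1\times\cdots\times X_k\times Y\to[0,1]$ has $\FOP_k$ if there are $\alpha<\alpha'$ such that the following holds for every $n$. There are elements $a_f\in X_1$ for $f\colon[n]^{k-1}\to[n]$, elements $b^t_i\in X_t$ for $2\le t\le k$ and $i\in[n]$, and elements $c_j\in Y$ for $j\in[n]$, with
$$H(a_f,b^2_{i_2},\ldots,b^k_{i_k},c_j)\
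\begin{cases}\ge\alpha'&\mbox{if } j\le f(i_2,\ldots,i_k),\\ \le\alpha&\mbox{otherwise.}\end{cases}$$
A complete first order or continuous theory is $\NFOP_k$ if no formula $\varphi(x_1,\ldots,x_k,y)$ has $\FOP_k$ in a model of the theory.
\end{df}

For first order formulas this is, by compactness, the definition in [ACT]. The gap between $\alpha$ and $\alpha'$ is the usual way to carry such a notion over to continuous logic. For $k=1$ we get the order property. We will need the binary case of our main theorem.

\begin{fact}\label{f-stable} ([BK], Theorem 5.14)
If $\varphi(x,y)$ does not have the order property in $T$, then $\mu\lb\varphi(x,y)\rb$ does not have the order property in $T^R$.
\end{fact}

\begin{df}
A \emph{box of side $n$} in $X_1\times\cdots\times X_k$ is a map $b$ on $[n]^k$ of the form
$$b(i_1,\ldots,i_k)=(b_1(i_1),\ldots,b_k(i_k)),\qquad b_t\colon[n]\to X_t.$$
The maps $b_t$ need not be injective. A relation $R\subseteq X_1\times\cdots\times X_k$ is \emph{$n$-universal} if every subset of $[n]^k$ equals $b^{-1}(R)$ for some box $b$ of side $n$.

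A $(d+1)$-ary relation is \emph{$d$-dependent} if for some $n$ it is not $n$-universal. The theory $T$ is \emph{$d$-dependent} if every formula $\theta(z_0,\ldots,z_d)$ defines a $d$-dependent relation.
\end{df}

This is equivalent to Shelah's original definition; see [CPT]. The $1$-dependent theories are the dependent ones.

\subsection{Conventions and Notation}

From now on $\cu N$ is a model of $T^R$, and $\cu M$ and $(\Omega,\cu B,\mu)$ are as in Fact \ref{f-rep}. Random elements are printed in boldface, and their representatives in lightface.

A \emph{labeling of side $n$} is a map $G\colon[n]^k\to[p]$. On a finite set, $\nu$ denotes the uniform probability measure and $\Av$ denotes the average. Finite products of metric spaces carry the maximum metric. The $s$-th row of a matrix $A$ is $A_s$. We write $\theta^1$ for $\theta$ and $\theta^0$ for $\neg\theta$.

\section{Patterns in Arbitrary Structures}

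\subsection{Mixing Along an Independent Labeling}

This subsection is finite combinatorics. A \emph{random box} in $[N]^k$ is one whose coordinates $b_t(i)$ are independent and uniformly distributed. We begin with a standard inequality.

\begin{lemma}\label{l-box}
Let $U\subseteq[N]^k$. A random box of side $n$ has its range in $U$ with probability at least $\nu(U)^{n^k}$.
\end{lemma}

\begin{proof}
For $k=1$ equality holds. For $k>1$, let $U_z\subseteq[N]^{k-1}$ be the slice of $U$ with last coordinate $z$, and let $b'=(b_1,\ldots,b_{k-1})$. Let $\rho(b')$ be the proportion of $z$ such that the range of $b'$ is in $U_z$. The probability in question is $\Av\,\rho(b')^n$. By Jensen's inequality and induction on $k$,
$$\Av\,\rho(b')^n\ge(\Av\,\rho(b'))^n\ge\left(\Av_z\,\nu(U_z)^{n^{k-1}}\right)^n\ge\nu(U)^{n^k}.\qedhere$$
\end{proof}

\begin{df}
Let $C$ be a finite set of colors and $\chi\colon[N]^k\to C$. A tuple $(c_1,\ldots,c_p)\in C^p$ is \emph{$n$-free in $\chi$} if for each labeling $G\colon[n]^k\to[p]$ there is a box $b$ in $[N]^k$ such that $\chi(b(i))=c_{G(i)}$ for all $i\in[n]^k$.
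\end{df}

The next lemma provides one labeling $F$ that works for all colorings at once. It says that a coloring can be correlated with $F$ only to the extent that its free tuples allow. Step 2 of the proof is the weak regularity argument of Frieze and Kannan [FK].

\begin{lemma}\label{l-mix} (Mixing)
Given $k,n,p\ge1$, a non-empty finite set $C$, and $0<\varepsilon\le1$, there are $N$ and $F\colon[N]^k\to[p]$ such that:
\begin{enumerate}
\item $|\nu(F^{-1}(s))-1/p|\le\varepsilon/p$ for each $s\in[p]$;
\item for all $\chi\colon[N]^k\to C$ and $w\colon[p]\times C\to[0,1]$, some tuple $(c_1,\ldots,c_p)$ is $n$-free in $\chi$ and satisfies
$$\frac1p\sum_{s=1}^p w(s,c_s)\ge\Av_x\,w(F(x),\chi(x))-\varepsilon.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$q=n^k,\quad\delta=\frac{\varepsilon}{3|C|},\quad\tau=\frac{\varepsilon}{3|C|^p},\quad\eta=\frac{(\delta\tau)^q}{2q},\quad Q=2^{k/\eta^2},\quad\gamma=\frac{\varepsilon}{3pQ}.$$
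Take $N\ge(k+p)/\gamma^2$, and let $X=[N]^k$. A \emph{$t$-cylinder} is a subset of $X$ in which membership does not depend on the $t$-th coordinate. A \emph{cell} is a set $Z_1\cap\cdots\cap Z_k$ where each $Z_t$ is a $t$-cylinder. There are at most $2^{kN^{k-1}}$ cells.

\emph{Step 1: The labeling.} Choose the values $F(x)$ independently and uniformly. For a given cell $Z$ and label $s$, Hoeffding's inequality shows that
\begin{equation}\label{eq-indep}
|\nu(Z\cap F^{-1}(s))-\nu(Z)/p|\le\gamma
\end{equation}
fails with probability at most $2\exp(-2\gamma^2N^k)$. Since
$$2p\,2^{kN^{k-1}}\le\exp((k+p)N^{k-1})<\exp(2\gamma^2N^k),$$
we may fix an $F$ that satisfies (\ref{eq-indep}) for all $Z$ and $s$. The case $Z=X$ gives (1). Now let $\chi$ and $w$ be given.

\emph{Step 2: A partition into cells.} Let $1_c$ be the characteristic function of $\chi^{-1}(c)$. For a partition of $X$, let $g_c$ be the function whose value on each part is the average of $1_c$ over that part. We claim that there is a partition $\cu P$ into at most $Q$ cells such that
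\begin{equation}\label{eq-reg}
|\Av\,(1_c-g_c)1_Z|\le\eta\quad\mbox{for all colors } c \mbox{ and cells } Z.
\end{equation}
Start with the trivial partition. If (\ref{eq-reg}) fails for $c$ and $Z=Z_1\cap\cdots\cap Z_k$, refine the partition by $Z_1,\ldots,Z_k$. The new parts are cells, and their number has grown by a factor of at most $2^k$. The new function $g'_c$ satisfies $|\Av\,(g'_c-g_c)1_Z|>\eta$, so
$$\Av\,(g'_c)^2-\Av\,g_c^2=\Av\,(g'_c-g_c)^2>\eta^2.$$
For the other colors, refinement does not decrease $\Av\,g_c^2$. As $\sum_c\Av\,g_c^2\le1$, the process stops after at most $1/\eta^2$ steps.

\emph{Step 3: A test for freeness.} For $\vec c\in C^p$ let
$$U(\vec c)=\{x\in X\colon g_{c_s}(x)\ge\delta\mbox{ for all } s\in[p]\}.$$
We claim that $\vec c$ is $n$-free in $\chi$ whenever $\nu(U(\vec c))\ge\tau$. Let $G$ be a labeling and $b$ a random box, both of side $n$. By Lemma \ref{l-box},
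$$\Av\prod_{i\in[n]^k}g_{c_{G(i)}}(b(i))\ge(\delta\tau)^q.$$
Replace the $q$ factors $g_{c_{G(i)}}$ by $1_{c_{G(i)}}$, one at a time. To estimate the effect of the replacement at $i$, fix all coordinates of $b$ except $b_1(i_1),\ldots,b_k(i_k)$. Each of the other factors is independent of at least one of these $k$ variables. So the product of the other factors has the form $h_1\cdots h_k$, where $h_t\colon X\to[0,1]$ does not depend on the $t$-th coordinate. Writing $h_t=\int_0^1 1_{\{h_t>\lambda\}}\,d\lambda$, we see that this product is an average of characteristic functions of cells. By (\ref{eq-reg}), the replacement changes the expectation by at most $\eta$. Hence the probability that $\chi(b(i))=c_{G(i)}$ for all $i$ is at least $(\delta\tau)^q-q\eta>0$.

\emph{Step 4: The choice of the tuple.} Call a color $c$ \emph{frequent} in a part $P\in\cu P$ if $g_c\ge\delta$ on $P$. Every part has a frequent color, because $\delta\le1/|C|$. Among the colors frequent in $P$, let $c^P_s$ be one that maximizes $w(s,\cdot)$. The points whose color is not frequent in their own part form a set of measure at most $|C|\delta=\varepsilon/3$. Using (\ref{eq-indep}) and $pQ\gamma=\varepsilon/3$, we obtain
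\begin{align*}
\Av_x\,w(F(x),\chi(x))&\le\frac\varepsilon3+\sum_{P\in\cu P}\sum_{s=1}^p\nu(P\cap F^{-1}(s))\,w(s,c^P_s)\\
&\le\frac{2\varepsilon}3+\sum_{P\in\cu P}\nu(P)\,\frac1p\sum_{s=1}^p w(s,c^P_s).
\end{align*}
We have $P\subseteq U(\vec c^{\,P})$ for each $P$. By Step 3, the parts for which $\vec c^{\,P}$ is not $n$-free have total measure at most $|C|^p\tau=\varepsilon/3$. Among the remaining parts, take one for which $\sum_s w(s,c^P_s)$ is largest. Its tuple $\vec c^{\,P}$ satisfies (2).
\end{proof}

The following two consequences are Ramsey statements, of the kind that [CPT] and [ACT] obtain from structural Ramsey theory. The weights in Lemma \ref{l-mix} will be needed when we come to averages.

\begin{cor}\label{c-select}
Given $k,n,p$ and a non-empty finite set $C$, there is a labeling $F\colon[N]^k\to[p]$ with the following property. Suppose that $D_1,\ldots,D_p\subseteq C$, that $\chi\colon[N]^k\to C$, and that $\chi(x)\in D_{F(x)}$ for all $x$. Then some tuple in $D_1\times\cdots\times D_p$ is $n$-free in $\chi$.
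\end{cor}

\begin{proof}
Use Lemma \ref{l-mix} with $\varepsilon=1/(2p)$, and let $w(s,\cdot)$ be the characteristic function of $D_s$.
\end{proof}

\begin{cor}\label{c-hit}
Given $k,n,p$, there is a labeling $F\colon[N]^k\to[p]$ with the following property. Suppose that $R_1,\ldots,R_p\subseteq[N]^k$ have empty intersection, and that $x\in R_{F(x)}$ for all $x$. Then some $R_s$ is $n$-universal.
\end{cor}

\begin{proof}
Use Corollary \ref{c-select} with $C$ the power set of $[p]$. Let $\chi(x)=\{s\colon x\in R_s\}$, and let $D_s$ consist of the proper subsets of $[p]$ that contain $s$. We get an $n$-free tuple $(c_1,\ldots,c_p)$ with $c_s\in D_s$. Pick $s\notin c_1$. Since $s\in c_s$, the labelings with values in $\{1,s\}$ show that $R_s$ is $n$-universal.
\end{proof}

\subsection{Shadows}

Let $K$ be a compact metric space and $H\colon X_1\times\cdots\times X_k\times Y\to K$. For $x\in X_1\times\cdots\times X_k$ and $\vec y\in Y^m$, we write $H(x,\vec y)$ for the row $(H(x,y_1),\ldots,H(x,y_m))\in K^m$.

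\begin{df}
Let $D_1,\ldots,D_p\subseteq K^m$. We say that $H$ \emph{realizes} a labeling $G\colon[n]^k\to[p]$ \emph{in} $(D_1,\ldots,D_p)$ if there are a box $b$ and a tuple $\vec y\in Y^m$ such that
$$H(b(i),\vec y)\in D_{G(i)}\quad\mbox{for all } i\in[n]^k.$$
A matrix $A\in K^{p\times m}$ is a \emph{shadow} of $H$ if, for each $\varepsilon>0$, $H$ realizes every labeling in the closed $\varepsilon$-balls around the rows $A_1,\ldots,A_p$. The set of these matrices is denoted by $\Sh_{p,m}(H)$.
\end{df}

The set $\Sh_{p,m}(H)$ is closed, and hence compact. A matrix formed by selecting rows and columns of a shadow, in any order, is a shadow. When $K$ is finite, the balls may be replaced by their centers.

\begin{lemma}\label{l-closed}
Suppose $D_1,\ldots,D_p\subseteq K^m$ are closed, and $H$ realizes every labeling in $(D_1,\ldots,D_p)$. Then $H$ has a shadow $A$ with $A_s\in D_s$ for each $s$.
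\end{lemma}

\begin{proof}
Fix $n$, and let $C$ be a finite partition of $K^m$ into sets of diameter at most $1/n$. Take $F$ as in Corollary \ref{c-select}, and realize it by $b$ and $\vec y$. Let $\chi(x)$ be the member of $C$ that contains $H(b(x),\vec y)$. Then $\chi(x)$ meets $D_{F(x)}$. So there is an $n$-free tuple $(c_1,\ldots,c_p)$ such that $c_s$ meets $D_s$ for each $s$. Choose $A^n_s\in c_s\cap D_s$. Every labeling of side at most $n$ is realized in the $1/n$-balls around the rows of $A^n$. Any cluster point $A$ of the sequence $(A^n)$ is as required.
\end{proof}

\begin{cor}\label{c-connective}
If $u\colon K\to[0,1]$ is continuous, then the shadows of $u\circ H$ are the matrices $u(A)$, where $A$ is a shadow of $H$ and $u$ is applied to each entry.
\end{cor}

\begin{proof}
If $A$ is a shadow of $H$, then $u(A)$ is a shadow of $u\circ H$ by uniform continuity. Conversely, let $A'$ be a shadow of $u\circ H$, and let $\varepsilon>0$. Apply Lemma \ref{l-closed} with $D_s$ the set of rows whose image under $u$ is within $\varepsilon$ of $A'_s$. This gives a shadow of $H$ whose image is within $\varepsilon$ of $A'$. Now let $\varepsilon\to0$ and use compactness.
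\end{proof}

An $m\times m$ real matrix $A$ is an \emph{$(\alpha,\alpha')$-ladder} if $A_{sj}\ge\alpha'$ for $j\le s$, and $A_{sj}\le\alpha$ for $j>s$.

\begin{cor}\label{c-ladder}
A $[0,1]$-valued function $H$ has $\FOP_k$ if and only if, for some $\alpha<\alpha'$, there are arbitrarily large $(\alpha,\alpha')$-ladders among the shadows of $H$.
\end{cor}

\begin{proof}
$(\Rightarrow)$: Fix $m$ and a labeling $G\colon[n]^k\to[m]$. Take elements as in Definition \ref{d-fop} for the number $\max(m,n)$. Let $b_1(i)=a_f$ for some $f$ extending $G(i,\cdot)$, let $b_t(i)=b^t_i$ for $t\ge2$, and let $\vec y=(c_1,\ldots,c_m)$. This realizes $G$ in the closed sets
$$D_s=\{v\in[0,1]^m\colon v_j\ge\alpha'\mbox{ for } j\le s,\mbox{ and } v_j\le\alpha\mbox{ for } j>s\}.$$
Lemma \ref{l-closed} gives the ladder.

$(\Leftarrow)$: Given $n$, take an $n\times n$ ladder among the shadows. Take a labeling $G$ of large side such that every function $[n]^{k-1}\to[n]$ is a restriction of some $G(i,\cdot)$. Realizing $G$ within $(\alpha'-\alpha)/3$ gives elements as in Definition \ref{d-fop}, with one third of the original gap.
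\end{proof}

\section{Randomizations of Arbitrary Theories}

\subsection{Shadows in $T^R$}

Let $\Delta=(\varphi_1,\ldots,\varphi_r)$ be a list of first order formulas in the variables $(x_1,\ldots,x_k,y)$. On tuples from $\cu M$, let $H_\Delta$ be the function that gives their truth values, in $\{0,1\}^r$. Its shadows depend only on $T$. On tuples from $\cu N$, let
$$H^R_\Delta=(\mu\lb\varphi_1\rb,\ldots,\mu\lb\varphi_r\rb),$$
with values in $[0,1]^r$.

\begin{thm}\label{t-shadow}
For all $p$ and $m$,
$$\Sh_{p,m}(H^R_\Delta)=\conv\Sh_{p,m}(H_\Delta).$$
\end{thm}

\begin{proof}
$(\supseteq)$: Let $A=\sum_{e\le h}\lambda_eB^e$ be a convex combination of shadows of $H_\Delta$, and let $G$ be a labeling. For each $e$, a sentence of $T$ asserts that $G$ is realized by the rows of $B^e$. By Fullness, there are a box $\bo b^e$ and a tuple $\vec{\bo y}^{\,e}$ in $\cu N$ that witness this sentence with probability one. Since $\mu$ is atomless, there is a partition into events $\mathsf E_e$ of measure $\lambda_e$. Glue the witnesses along this partition, coordinate by coordinate. The resulting $\bo b$ and $\vec{\bo y}$ satisfy $H^R_\Delta(\bo b(i),\vec{\bo y})=A_{G(i)}$ for all $i$.

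$(\subseteq)$: Let $C=(\{0,1\}^r)^m$ be the set of possible rows for $H_\Delta$. The set $\Sh_{p,m}(H_\Delta)\subseteq C^p$ is non-empty, because a constant box gives a shadow with equal rows. Since $C^p$ is finite, we can choose $n$ so that each matrix in $C^p$ that is not a shadow fails to realize some labeling of side $n$.

Suppose that a shadow $A$ of $H^R_\Delta$ lies outside the convex hull. Then a linear functional separates $A$ from the hull. After scaling it and adding a constant, we obtain affine $1$-Lipschitz maps $w_s\colon([0,1]^r)^m\to[0,1]$ and a number $0<\varepsilon\le1$ such that
\begin{equation}\label{eq-sep}
\frac1p\sum_{s=1}^p w_s(A_s)>\beta+3\varepsilon,\qquad\mbox{where }
\beta=\max_{B\in\Sh_{p,m}(H_\Delta)}\ \frac1p\sum_{s=1}^p w_s(B_s).
\end{equation}
Let $F\colon[N]^k\to[p]$ be given by Lemma \ref{l-mix} for $k,n,p,C,\varepsilon$. Choose $\bo b$ and $\vec{\bo y}$ in $\cu N$ so that $H^R_\Delta(\bo b(x),\vec{\bo y})$ is within $\varepsilon$ of $A_{F(x)}$ for every $x\in[N]^k$.

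We now work pointwise. Each $\omega\in\Omega$ gives a coloring
$$\chi_\omega(x)=H_\Delta(b(x)(\omega),\vec y(\omega))\in C.$$
By the choice of $n$, any tuple of rows that is $n$-free in $\chi_\omega$ is a shadow of $H_\Delta$. So by Lemma \ref{l-mix} (2),
$$\Av_x\,w_{F(x)}(\chi_\omega(x))\le\beta+\varepsilon\quad\mbox{for every }\omega.$$
Integrate over $\omega$. The maps $w_s$ are affine and $1$-Lipschitz, and $\int\chi_\omega(x)\,d\mu=H^R_\Delta(\bo b(x),\vec{\bo y})$. Therefore
$$\Av_x\,w_{F(x)}(A_{F(x)})\le\beta+2\varepsilon.$$
By Lemma \ref{l-mix} (1), the left side is at least $\frac1p\sum_s w_s(A_s)-\varepsilon$. This contradicts (\ref{eq-sep}).
\end{proof}

Together with Corollary \ref{c-connective}, this determines the shadows of every formula $u(\mu\lb\varphi_1\rb,\ldots,\mu\lb\varphi_r\rb)$ from first order data.

\subsection{The Functional Order Property}

\begin{thm}\label{t-local}
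A formula $\varphi(x_1,\ldots,x_k,y)$ has $\FOP_k$ in $T$ if and only if $\mu\lb\varphi\rb$ has $\FOP_k$ in $T^R$.
\end{thm}

\begin{proof}
$(\Rightarrow)$: By Theorem \ref{t-shadow}, each shadow of $\varphi$ is a shadow of $\mu\lb\varphi\rb$. Apply Corollary \ref{c-ladder}.

$(\Leftarrow)$: Suppose $\varphi$ does not have $\FOP_k$. View each shadow of $\varphi$ as a bipartite graph, with an edge from row $s$ to column $j$ when the entry is $1$. Let $\Gamma$ be the disjoint union of these graphs, with edge relation $R(x,y)$.

A $(0,1)$-ladder is connected as a bipartite graph. So any such ladder in $\Gamma$ lies inside one shadow of $\varphi$, and is itself a shadow. By Corollary \ref{c-ladder} these ladders have bounded size. Thus $R$ does not have the order property in $T_1=\operatorname{Th}(\Gamma)$. By Fact \ref{f-stable}, $\mu\lb R\rb$ does not have the order property in $T_1^R$.

Every shadow of $\varphi$ is a shadow of the binary formula $R$. Applying Theorem \ref{t-shadow} to both $T$ and $T_1$, we get
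$$\Sh_{m,m}(\mu\lb\varphi\rb)=\conv\Sh_{m,m}(\varphi)\subseteq\conv\Sh_{m,m}(R)=\Sh_{m,m}(\mu\lb R\rb).$$
For each $\alpha<\alpha'$, the last set contains no $(\alpha,\alpha')$-ladder when $m$ is large. By Corollary \ref{c-ladder}, $\mu\lb\varphi\rb$ does not have $\FOP_k$.
\end{proof}

\begin{thm}\label{t-main}
For every $k\ge1$, $T$ is $\NFOP_k$ if and only if $T^R$ is $\NFOP_k$.
\end{thm}

\begin{proof}
$(\Leftarrow)$: This follows from Theorem \ref{t-local}.

$(\Rightarrow)$: Suppose a formula $\Phi$ has $\FOP_k$ in $\cu N$. Replace each free variable of sort $\BB$ by a term $\lb v=v'\rb$, with new variables $v,v'$ of sort $\BK$ in the same block. By Fullness, the result still has $\FOP_k$. So does any sufficiently close uniform approximation. By Fact \ref{f-qe}, we may therefore assume that $\Phi=u\circ H^R_\Delta$ for some $\Delta=(\varphi_1,\ldots,\varphi_r)$.

By Corollaries \ref{c-connective} and \ref{c-ladder}, there are $\alpha<\alpha'$ such that for each $m$, $H^R_\Delta$ has an $m\times m$ shadow $A$ for which $u(A)$ is an $(\alpha,\alpha')$-ladder. The $l$-th coordinate $A^l$ of $A$ is a shadow of $\mu\lb\varphi_l\rb$. Since $u$ is uniformly continuous, there is $\delta>0$, not depending on $m$, such that for all $s<j$ some $l$ satisfies $|A^l_{js}-A^l_{sj}|\ge\delta$.

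Cover $[0,1]$ by finitely many closed intervals of length $\delta/4$. Color each pair $s<j$ by such an $l$, together with intervals $I\ni A^l_{js}$ and $J\ni A^l_{sj}$ from the cover. Then $I$ and $J$ are at distance at least $\delta/2$. By Ramsey's theorem, some color $(l,I,J)$ has arbitrarily large homogeneous sets as $m$ grows.

List a homogeneous set as $s_1,\ldots,s_{2h}$, in increasing order if $I$ lies above $J$ and in decreasing order otherwise. The rows $s_2,s_4,\ldots,s_{2h}$ and columns $s_1,s_3,\ldots,s_{2h-1}$ of $A^l$ form a ladder, whose thresholds are the endpoints of the gap between $I$ and $J$. So $\mu\lb\varphi_l\rb$ has $\FOP_k$, and by Theorem \ref{t-local}, so does $\varphi_l$.
\end{proof}

We close the section with a ternary order property that behaves differently. A function $H$ of three variables has the \emph{hyperplane order property} $\HOP_2$ if there are $\alpha<\alpha'$ such that for each $n$ there are $a_i,b_j,c_l$, with $-n\le i,j,l\le n$, for which $H(a_i,b_j,c_l)\ge\alpha'$ when $i+j+l>0$, and $H(a_i,b_j,c_l)\le\alpha$ otherwise. For relations this is the notion in [TW1], after reindexing. The next example is an integer analogue of the Green--Sanders example studied there. The averaging over scales was suggested by Petermichl's representation of the Hilbert transform by dyadic shifts [Pe].

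\begin{ex}\label{e-hop}
There is a formula $\varphi$ without $\HOP_2$ such that $\mu\lb\varphi\rb$ has $\HOP_2$.

For $a,b,c\in\BZ$ and $q\ge0$, let
$$\sigma_q(a,b,c)=\lfloor a/2^q\rfloor+\lfloor b/2^q\rfloor+\lfloor c/2^q\rfloor.$$
Let $I=[4]\times\BZ/8\BZ$. For $\iota=(e,\rho)\in I$, let $E_\iota$ be the set of triples such that $\sigma_q=e$ for some $q\equiv\rho\pmod 8$. If $\sigma_q(a,b,c)\in[4]$, then
\begin{equation}\label{eq-scale}
2^q\le a+b+c<7\cdot2^q.
\end{equation}
Also $\sigma_0=a+b+c$ and $(\sigma_q-3)/2\le\sigma_{q+1}\le\sigma_q/2$. So if $a+b+c>0$, the sequence $(\sigma_q)$ takes a value in $[4]$. Hence the union of the 32 relations $E_\iota$ is the relation $a+b+c>0$.

Let $T$ be the theory of $\BZ\times I$ with one ternary relation $\varphi$. It holds of $(a,\iota),(b,\iota'),(c,\iota'')$ when $\iota=\iota'=\iota''$ and $(a,b,c)\in E_\iota$. Use Fullness to realize the configuration $\{(i,\iota)\colon|i|\le n\}$ for each $\iota$, and glue along 32 events of equal measure. We get random elements $\bo a_i$ such that $\mu\lb\varphi(\bo a_i,\bo a_j,\bo a_l)\rb$ is at least $1/32$ when $i+j+l>0$, and is $0$ otherwise. Thus $\mu\lb\varphi\rb$ has $\HOP_2$.

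Now suppose that $\varphi$ has the hyperplane pattern with $n=4$. Each element of the pattern lies in an edge with the elements of index $4$ in the other two sequences. So all elements have the same tag $\iota=(e,\rho)$, and we may regard $a_i,b_j,c_l$ as integers. Let $D$ be the largest distance between consecutive terms of one of the three sequences. By symmetry we may assume that $D=|a_{i+1}-a_i|$.

Any two sums from the pattern differ by at most $24D$, so any two that exceed $D$ have ratio less than $25$. Since $2^8/7>25$, it follows from (\ref{eq-scale}) that a single $q\equiv\rho\pmod 8$ witnesses membership in $E_\iota$ for all edges of the pattern whose sum exceeds $D$.

Let $a=\max(a_i,a_{i+1})$, and choose $j,l\in[-2,2]$ with $i+j+l=-1$. Let $(j',l')$ be any of the pairs $(j+2,l)$, $(j,l+2)$, $(j+2,l+2)$. Both $(a_i,b_{j'},c_{l'})$ and $(a_{i+1},b_{j'},c_{l'})$ are edges, so their sums are positive and the larger one exceeds $D$. Hence $\sigma_q(a,b_{j'},c_{l'})=e$ for all three pairs, and it follows that $\sigma_q(a,b_j,c_l)=e+e-e=e$. So $(a,b_j,c_l)$ is an edge. This is impossible, because $i+1+j+l=0$.
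\end{ex}

The example concerns a single formula. We do not know whether $T^R$ can have $\HOP_2$ when no formula of $T$ does.

\section{A Further Application: Compositions}

In this section $T$ may have several sorts.

\subsection{Compositions in $d$-Dependent Theories}

\begin{df}
Let $V$ be a non-empty finite set, let $S_1,\ldots,S_r\subseteq V$, and let $\theta(z_1,\ldots,z_r)$ be a formula. A \emph{composition of $\theta$ with supports $S_1,\ldots,S_r$} is a relation
$$\{x\colon\cu M\models\theta(f_1(x),\ldots,f_r(x))\}$$
on a product of sets $\prod_{v\in V}X_v$. Here each $f_h$ is an arbitrary function into tuples from $\cu M$ that depends only on the coordinates in $S_h$.
\end{df}

\begin{thm}\label{t-comp}
Suppose $T$ is $d$-dependent, where $d\ge1$, and $V$ is not the union of $d$ or fewer of the sets $S_1,\ldots,S_r$. Then for each $\theta$ there is $n$ such that no composition of $\theta$ with these supports is $n$-universal.
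\end{thm}

\begin{proof}
We use induction on $|V|$, and for fixed $|V|$, induction on the number of supports with at least two elements.

Suppose first that there are no such supports. If some $v\in V$ lies in no support, then a composition does not depend on the coordinate $v$, and is not $2$-universal. Otherwise $|V|>d$. Group the variables of $\theta$ into $d+1$ blocks, one for each of $d+1$ chosen elements of $V$, putting all remaining variables into the first block. If a composition is $n$-universal, then by fixing the other coordinates of each box we see that $\theta$ is $n$-universal in these blocks. This fails for large $n$, since $T$ is $d$-dependent.

Now suppose that $|S_1|\ge2$, and let $W=V\setminus S_1$, which is non-empty. Consider the set $\{*\}\cup W$, where $*$ is a new point, with the supports
$$\{*\},\ S_2\setminus S_1,\ \ldots,\ S_r\setminus S_1.$$
It is smaller than $V$. It is not covered by $d$ of these supports, since the corresponding sets $S_h$ would then cover $V$. By induction there is $m$ such that no composition of $\theta$ with these supports is $m$-universal.

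Let $\Pi$ be the set of maps $\pi\colon[m]^W\to\{0,1\}$. For $\pi\in\Pi$, let $\theta_\pi$ be the formula
$$(\exists z_1)\bigwedge_{l\in[m]^W}\theta(z_1,z_{2,l},\ldots,z_{r,l})^{\pi(l)},$$
with the $r-1$ blocks of variables $(z_{h,l})_l$ for $2\le h\le r$. By the second induction, there is $n$ such that no composition of any $\theta_\pi$ with supports $S_2,\ldots,S_r$ is $n$-universal. Let $F\colon[N]^V\to\Pi$ be given by Corollary \ref{c-hit} for this $n$.

We claim that no composition $R$ of $\theta$ with supports $S_1,\ldots,S_r$ is $Nm$-universal. Suppose $R$ is one, given by $f_1,\ldots,f_r$. Then we can find points $x(i,l)$, for $i\in[N]^V$ and $l\in[m]^W$, such that:
\begin{enumerate}
\item the $v$-th coordinate of $x(i,l)$ depends only on $i_v$ when $v\in S_1$, and only on $(i_v,l_v)$ when $v\in W$;
\item $x(i,l)\in R$ if and only if $F(i)(l)=1$.
\end{enumerate}
Let $R_\pi$ be the set of $i\in[N]^V$ such that $\theta_\pi$ holds when $z_{h,l}=f_h(x(i,l))$. By (1), $R_\pi$ is a composition of $\theta_\pi$ with supports $S_2,\ldots,S_r$.

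The tuple $f_1(x(i,l))$ does not depend on $l$. By (2), it witnesses that $i\in R_{F(i)}$. On the other hand, for fixed $i$ the relation
$$\theta(z_1,f_2(x(i,l)),\ldots,f_r(x(i,l)))$$
in the variables $z_1$ and $l$ is a composition of $\theta$ on $\{*\}\cup W$ with the supports listed above. If $i$ belonged to every $R_\pi$, this composition would be $m$-universal. So the sets $R_\pi$ have empty intersection. By Corollary \ref{c-hit}, some $R_\pi$ is $n$-universal, contrary to the choice of $n$.
\end{proof}

\begin{cor}\label{c-dk}
Suppose $T$ is $d$-dependent. Every relation in $dk+1$ variables that is obtained by substituting arbitrary functions of at most $k$ of the variables into a formula of $T$ is $dk$-dependent.
\end{cor}

\begin{proof}
A set of size $dk+1$ is not covered by $d$ sets of size at most $k$.
\end{proof}

\begin{rmk}
The number $dk$ cannot be lowered. The theory of a generic $d$-ary relation is $d$-dependent [CPT]. By substituting $k$-ary functions of $d$ disjoint groups of variables into that relation, one obtains every $dk$-ary relation on a countable set.
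\end{rmk}

\subsection{Compositions in Stable Theories}

\begin{thm}\label{t-comp-stable}
Suppose $T$ is dependent, and let $R(x_1,\ldots,x_k,y)$ be a relation of the form
$$\theta(f_0(x),f_1(x,y),\ldots,f_k(x,y)),$$
where $x=(x_1,\ldots,x_k)$ and $f_t$ does not depend on $x_t$ for $t\in[k]$. Then every shadow of $R$ is a shadow of the binary formula $\theta(z_0;z_1\ldots z_k)$. In particular, if this formula is stable then $R$ does not have $\FOP_k$.
\end{thm}

\begin{proof}
Let $B$ be a $p\times m$ shadow of $R$. For $s\in[p]$ let
$$\theta_s(u_1,\ldots,u_m)=(\exists z_0)\bigwedge_{j=1}^m\theta(z_0;u_j)^{B_{sj}}.$$
We must show that $\bigwedge_s\theta_s$ is satisfiable in $\cu M$. Suppose it is not.

For $\vec y=(y_1,\ldots,y_m)$, let $R^{\vec y}_s$ be the set of $x$ such that $\theta_s$ holds when
$$u_j=(f_1(x,y_j),\ldots,f_k(x,y_j))\quad\mbox{for } j\in[m].$$
After regrouping variables, $R^{\vec y}_s$ is a composition of $\theta_s$ on $V=[k]$ with the supports $V\setminus\{t\}$, for $t\in V$. By Theorem \ref{t-comp} with $d=1$, there is $n$ such that no $R^{\vec y}_s$ is $n$-universal.

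Take $F\colon[N]^k\to[p]$ from Corollary \ref{c-hit} for this $n$. Since $B$ is a shadow, there are $b$ and $\vec y$ with $R(b(i),\vec y)=B_{F(i)}$ for all $i$. The tuple $f_0(b(i))$ witnesses that $b(i)\in R^{\vec y}_{F(i)}$. The sets $b^{-1}(R^{\vec y}_s)$ have empty intersection, by our supposition. Hence one of them is $n$-universal, and so is the corresponding $R^{\vec y}_s$. This is a contradiction. The last assertion follows from Corollary \ref{c-ladder}.
\end{proof}

\begin{cor}\label{c-stable}
Suppose $T$ is stable. No relation in $k+1$ variables that is obtained by substituting arbitrary functions of at most $k$ of the variables into a formula of $T$ has $\FOP_k$.
\end{cor}

\begin{proof}
Group the functions according to a variable that they omit, and apply Theorem \ref{t-comp-stable}.
\end{proof}

Our last result extends to all $k\ge2$ a theorem proved for bilinear forms in [ACT]. For a field $K$, possibly with extra structure, let $\mathrm{Alt}^K_k$ be the two-sorted theory of infinite dimensional $K$-vector spaces with an alternating $k$-linear form that is non-degenerate in the sense of [CH2].

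\begin{fact}\label{f-alt} ([CH2])
$\mathrm{Alt}^K_k$ eliminates quantifiers in the language consisting of the form, the field and vector space operations, the definable relations of $K$, predicates for linear independence, and the scalar-valued functions that give the coordinates of a vector with respect to an independent tuple.
\end{fact}

\begin{cor}
If $K$ is stable, then $\mathrm{Alt}^K_k$ is $\NFOP_k$.
\end{cor}

\begin{proof}
Let $T$ be the theory of the reduct that omits the form. We recall why $T$ is stable. Let $(W_0,K_0)$ be a model of size $\lambda=\lambda^{\aleph_0}$ inside a sufficiently saturated and homogeneous model $(W_1,K_1)$. A basis of $W_0$ extends to a basis of $W_1$. So each automorphism of $K_1$ over $K_0$ extends to an automorphism over $(W_0,K_0)$, and there are at most $\lambda$ types of finite tuples of scalars over this model. Each vector in the $K_1$-span of $W_0$ is definable from such a tuple and $W_0$. Any two vectors outside that span are conjugate by a linear automorphism fixing $W_0$. Thus $T$ is $\lambda$-stable.

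In the language of Fact \ref{f-alt}, a vector-valued term is a linear combination of vector variables with scalar terms as coefficients. By multilinearity and induction on terms, the form need only be applied to variables. Hence each formula is equivalent to one obtained from a formula of $T$ by substituting values of the form at $k$-tuples of variables. If the variables are divided into $k+1$ blocks, each such value depends on at most $k$ blocks. Now apply Corollary \ref{c-stable}.
\end{proof}

\section*{References}

[ACT] A. Abd Aldaim, Gabriel Conant, and Caroline Terry. Higher Arity Stability and the Functional Order Property. arXiv:2305.13111.

[AGK] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. arXiv:1304.7797.

[Be1] Ita\"\i{} Ben Yaacov. Continuous and Random Vapnik--Chervonenkis Classes. Israel J. Math. 173 (2009), 309--333.

[Be2] Ita\"\i{} Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957--1012.

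[BBHU] Ita\"\i{} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Soc. Lecture Note Series 350 (2008), 315--427.

[BK] Ita\"\i{} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Math. 1 (2009), 197--223.

[CH1] Artem Chernikov and Nadja Hempel. On $n$-dependent Groups and Fields II. Forum Math. Sigma 9 (2021), e38.

[CH2] Artem Chernikov and Nadja Hempel. On $n$-dependent Groups and Fields III. Multilinear Forms and Beyond. arXiv:2412.19921.

[CPT] Artem Chernikov, Daniel Palac\'\i n, and Kota Takeuchi. On $n$-dependence. Notre Dame J. Formal Logic 60 (2019), 195--214.

[CT1] Artem Chernikov and Henry Towsner. Hypergraph Regularity and Higher Arity VC-dimension. arXiv:2010.00726.

[CT2] Artem Chernikov and Henry Towsner. Averages of Hypergraphs and Higher Arity Stability. Preprint, 2025.

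[FK] Alan Frieze and Ravi Kannan. Quick Approximation to Matrices and Applications. Combinatorica 19 (1999), 175--220.

[Ho] Daniel Max Hoffmann. Idempotent Generically Stable Measures in NATP Groups. arXiv:2611.31342.

[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124--158.

[Pe] Stefanie Petermichl. Dyadic Shifts and a Logarithmic Estimate for Hankel Operators with Matrix Symbol. C. R. Acad. Sci. Paris S\'er. I 330 (2000), 455--460.

[TW1] Caroline Terry and Julia Wolf. Higher-order Generalizations of Stability and Arithmetic Regularity. arXiv:2111.01739.

[TW2] Caroline Terry and Julia Wolf. Irregular Triads in 3-uniform Hypergraph Regularity. arXiv:2111.01737.

\end{document}
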